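\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Generically nonreduced components of Hilbert schemes of eighteen points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hilbert scheme of $d\geq 18$ points on a smooth variety of dimension at least six has a generically nonreduced component, in every characteristic other than two. The previous bound was $d\geq 21$, obtained in dimension at least four and characteristic zero with the help of a computer. Our component parametrizes algebras with Hilbert function $(1,6,11)$, and the proof uses no machine computation.
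\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective variety over an algebraically closed field $\kk$. The Hilbert scheme of points $\Hilb_d(X)$ is smooth when $\dim X\leq 2$, by Fogarty~\cite{Fog}. In higher dimension its irreducible components have been classified only for $d\leq 10$, see~\cite{GKS}. A survey of open problems is~\cite{JelOP}.

Jelisiejew~\cite{JelPath} showed that Hilbert schemes of points can be nonreduced, and this raised the question of how few points are needed. Szachniewicz~\cite{Sza} found nonreduced points of $\Hilb_{13}(\Aff^6)$, and Oszer~\cite{Osz} found nonreduced points in the Gorenstein locus. For nested Hilbert schemes see~\cite{GGGL,GL}.

\subsection{Generic nonreducedness}
An irreducible component is \emph{generically nonreduced} if the ambient scheme is nonreduced at each point of this component. This is much stronger than the presence of a nonreduced point. For instance, the example on $13$ points is sometimes quoted as generically nonreduced, but it lies on a generically smooth component, as explained in~\cite[\S1]{Sza}.

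Write $\LL_H\subseteq\Hilb_d(\Aff^n)$ for the locus of subschemes which are supported at one point and have local Hilbert function $H$. Jelisiejew~\cite[Theorem~1.1]{Jel} proved that in characteristic zero the loci $\LL_{(1,4,10,s)}$ with $6\leq s\leq 9$ are generically nonreduced components. Hence such components exist for $d\geq 21$ and $\dim X\geq 4$. As far as we know, no example with fewer points has appeared since, in any dimension. We lower the number of points to $18$.

\begin{theorem}\label{thm:main}
Assume that $\operatorname{char}\kk\neq 2$ and let $H=(1,6,11)$. Then $\LL_H$ is an irreducible component of $\Hilb_{18}(\Aff^6)$. It has dimension $116$, while the tangent space to the Hilbert scheme has dimension at least $126$ at each of its points, so it is generically nonreduced. Consequently, $\Hilb_d(X)$ has a generically nonreduced component for every $d\geq 18$ and every smooth quasi-projective variety $X$ of dimension at least six.
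\end{theorem}

Components formed by algebras with Hilbert function $(1,n,r)$ go back to Iarrobino--Emsalem~\cite{IE} and Shafarevich~\cite{Sha}. Their method is to show that the tangent space is small, so it cannot detect our component. In~\cite{Jel} the excess tangent vectors are shown to be obstructed by a \emph{Macaulay2} computation. We follow~\cite{Jel} in counting the tangent vectors and in passing to top degree forms, but we compute no obstructions.

The argument has three steps. First, taking top degree forms maps a neighbourhood of $\LL_H$ onto the Grassmannian of $10$-dimensional spaces of quadrics in six variables. Any component containing $\LL_H$ dominates this Grassmannian.

Second, ten general quadrics have four linear syzygies, which lift to every scheme in the fibre. Together with some incidence counts this shows that a scheme in a general fibre either lies in $\LL_H$ or has small local algebras: they have embedding dimension at most four and Hilbert function at most four in degree two.

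Third, we project these algebras to a plane and prove that they move in at most six parameters per unit of length. A second component containing $\LL_H$ would therefore have dimension at most $6\cdot 18=108$, which is less than $116$.

\subsection{Open questions and possible generalizations}
Theorem~\ref{thm:main} does not improve the bound $21$ in dimensions four and five, and we do not know whether $18$ is optimal. The case $H=(1,4,10,10)$, left open in~\cite{Jel}, is not settled here either. Our strategy applies to it, but the second step leaves local algebras for which our estimates are too weak.

The same paper asks about Iarrobino's locus~\cite{Iar72} in $\Hilb_{96}(\Aff^3)$, with Hilbert function $(1,3,6,10,15,21,28,12)$: is it a generically nonreduced component, or does it lie in a larger component? The following observation shows that it lies in a larger one, because $2\cdot 12<28$.

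\begin{proposition}\label{prop:split}
Let $S=\kk[x_1,\ldots,x_n]$ with $n\geq 2$, let $\delta\geq 2$, and let $H=(\dim S_0,\ldots,\dim S_{\delta-1},s)$ with $s\geq 1$. If $(n-1)s<\dim S_{\delta-1}$, then every point of $\LL_H$ is a limit of reducible subschemes. In particular, $\LL_H$ is not an irreducible component.
\end{proposition}

\section{Preliminaries}

We assume throughout that $\operatorname{char}\kk\neq 2$. Let $S=\kk[x_1,\ldots,x_n]$, let $\mm$ be the ideal of the origin and put $V=S_1$. The tangent space to $\Hilb_d(\Aff^n)$ at $[I]$ is $\Hom_S(I,S/I)$, which is graded when $I$ is homogeneous.

For $n=6$ we have $\dim S_2=21$ and $\dim S_3=56$. We put $G=\Gr(10,S_2)$, so that $\dim G=110$, and for $W\in G$ we put $I_W=(W)+\mm^3$.

\begin{lemma}\label{lem:tangent}
For $H=(1,6,11)$ the locus $\LL_H\subseteq\Hilb_{18}(\Aff^6)$ is closed and irreducible of dimension $116$. At each of its points the tangent space to the Hilbert scheme has dimension at least $126$.
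\end{lemma}

\begin{proof}
The points of $\LL_H$ are the translates of the ideals $I_W$, so $\LL_H$ is the image of an injective morphism $\Aff^6\times G\to\Hilb_{18}(\Aff^6)$. This morphism is proper, since its composition with the Hilbert--Chow morphism is proper. The first claim follows.

Let $A=S/I_W$. As $A_{\geq 3}=0$, every linear map $W\to A_2$ defines an element of $\Hom_S(I_W,A)_0$, so this space has dimension $110$. An element of $\Hom_S(I_W,A)_{-1}$ is a pair of linear maps $\varphi\colon W\to A_1$ and $\psi\colon S_3\to A_2$ such that $\psi(xw)=x\varphi(w)$ for all $x\in V$ and $w\in W$. Hence
\[
\dim\Hom_S(I_W,A)_{-1}\geq 10\cdot 6+56\cdot 11-6\cdot 10\cdot 11=16.\qedhere
\]
\end{proof}

\subsection{Hilbert--Samuel strata}
Let $B=S/I$ be a graded algebra of finite length $\ell\geq 1$. Define its \emph{excess} by
\[
\ex(B)=n+\dim\Hom_S(I,B)_{\geq 0}-n\ell.
\]
Adding a variable to both $S$ and $I$ increases $\dim\Hom_S(I,B)_{\geq0}$ by $\dim B_{\geq 1}=\ell-1$. Thus the excess depends only on $B$. The next lemma is the usual bound for the dimension of a stratum by the nonnegative tangent space, as used for example in~\cite{JK}.

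\begin{lemma}\label{lem:strata}
Let $\mathcal{Z}\subseteq\Hilb_d(\Aff^n)$ be an irreducible closed subset. Suppose that for a general $[Z]\in\mathcal{Z}$ we have $\ex(\gr\OO_{Z,p})\leq 0$ at all points $p\in Z$. Then $\dim\mathcal{Z}\leq nd$.
\end{lemma}

\begin{proof}
For a Hilbert function $h$, let $\Sigma_h$ be the locally closed subscheme of the Hilbert scheme which parametrizes ideals $J$ supported at the origin such that $S/(J+\mm^j)$ is flat of rank $h_0+\cdots+h_{j-1}$ for all $j$. Take $[J]\in\Sigma_h$. Put $A=S/J$ and write $\gr A=S/J^*$. For $i\geq 0$ let
\[
T^i=\{\theta\in\Hom_S(J,A)\mid \theta(J\cap\mm^j)\subseteq\mm^{i+j}A\text{ for all }j\}.
\]
The tangent space to $\Sigma_h$ at $[J]$ lies in $T^0$. Indeed, if $\theta$ is tangent to $\Sigma_h$ and $g\in J\cap\mm^j$, then $\varepsilon\theta(g)$ vanishes in the corresponding flat deformation of $A/\mm^jA$ over $\kk[\varepsilon]$, so $\theta(g)\in\mm^jA$. Passing to initial forms embeds $T^i/T^{i+1}$ into $\Hom_S(J^*,\gr A)_i$. Therefore
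\begin{equation}\label{eq:stratum}
n+\dim_{[J]}\Sigma_h\leq n\dim_\kk A+\ex(\gr A).
\end{equation}

Translating and taking disjoint unions defines morphisms from open subsets of the products $\prod_i(\Aff^n\times\Sigma_{h^{(i)}})$ to $\Hilb_d(\Aff^n)$. Finitely many of them cover the Hilbert scheme. So one of these products contains an irreducible locally closed subset which dominates $\mathcal{Z}$. At a general point of this subset, sum~\eqref{eq:stratum} over the factors.
\end{proof}

\subsection{Projection to a plane}
In this subsection $B=S/I$ is a graded algebra of finite length $\ell$ with Hilbert function $h$, extended by zero to all integers. We put
\[
\sigma=\frac12\sum_{j\in\mathbb{Z}}(h_j-h_{j-1})^2\geq 1.
\]
Name the variables $x,y,z_1,\ldots,z_c$, so that $n=c+2$, and let $P=\kk[x,y]$. Assume that
\begin{equation}\label{eq:gen}
B_2=P_1\cdot B_1.
\end{equation}
Then $B_j=P_1B_{j-1}$ for all $j\geq 2$. So the free $P$-module $F=P\oplus Pz_1\oplus\cdots\oplus Pz_c\subseteq S$ surjects onto $B$, with kernel $K=F\cap I$. For $c=0$, the following lemma recovers Iarrobino's formula for the dimension of planar strata~\cite{Iar77}.

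\begin{lemma}\label{lem:module}
We have $\dim\Hom_P(K,B)_{\geq 0}=\ell+c(\ell-1)-\sigma$.
\end{lemma}

\begin{proof}
We have $\Ext^1_P(K,B)=\Ext^2_P(B,B)=\Ext_P^2(B,P)\otimes_PB$, and $\Ext^2_P(B,P)=\Hom_\kk(B,\kk)(2)$ by local duality. Hence $\Ext^1_P(K,B)_i$ is dual to $\Hom_P(B,B)_{-i-2}$. The latter vanishes for $i\geq 0$, because $B$ is generated over $P$ in degrees $0$ and $1$.

Let $0\to F_2\to F_1\to K\to 0$ be a graded free resolution. By the above,
\[
\dim\Hom_P(K,B)_{\geq0}=\dim\Hom_P(F_1,B)_{\geq0}-\dim\Hom_P(F_2,B)_{\geq0}.
\]
A summand $P(-j)$ contributes $\dim B_{\geq j}$. The number of such summands in $F_1$ minus their number in $F_2$ is the coefficient of $t^j$ in $1+ct-(1-t)^2\sum_i h_it^i$. So the dimension equals
\[
\ell+c(\ell-1)-\sum_j(h_j-2h_{j-1}+h_{j-2})\sum_{i\geq j}h_i.
\]
Exchanging the order of summation turns the last term into $\sum_i h_i(h_i-h_{i-1})=\sigma$.
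\end{proof}

Let $N$ be the kernel of the restriction $\Hom_S(I,B)_{\geq0}\to\Hom_P(K,B)_{\geq0}$. Lemma~\ref{lem:module} gives
\begin{equation}\label{eq:excess}
\ex(B)\leq\dim N+2-\ell-\sigma.
\end{equation}
By~\eqref{eq:gen}, the ideal $I$ contains quadrics $q_{ij}=q_{ji}=z_iz_j-f_{ij}$ with $f_{ij}\in F$. Induction on the degree in $z_1,\ldots,z_c$ shows that $S=F+(q_{ij})$, so $I$ is generated by $K$ and the $q_{ij}$. Thus an element $\theta\in N$ is determined by the values $b_{ij}=\theta(q_{ij})\in B_{\geq 2}$.

As the characteristic is not two, we may view the dual space $B_2^\vee$ as a space of quadratic forms on $B_1$: a functional $f$ corresponds to the form $v\mapsto f(v^2)$.

\begin{proposition}\label{prop:small}
We have $\ex(B)\leq 0$ in each of the following cases:
\begin{enumerate}
\item $h_1\leq 2$;
\item $h_1=3$ and $h_2\leq 5$;
\item $h_1=4$ and $h_2\leq 3$;
\item $h_1=4$, $h_2=4$ and $B_2^\vee$ contains a form of rank at least three.
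\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) take $c=0$. Then $N=0$ and~\eqref{eq:excess} gives the claim.

In case (2) take $c=1$. The ideal $I$ contains a nonzero quadric, and in general coordinates this quadric involves $z_1^2$. So~\eqref{eq:gen} holds and $\dim N\leq\dim B_{\geq2}=\ell-4$. Again~\eqref{eq:excess} gives the claim.

In cases (3) and (4) take $c=2$. We claim that a general two-dimensional subspace $P_1\subseteq B_1$ satisfies
\begin{equation}\label{eq:plane}
B_2=P_1B_1\qquad\text{and}\qquad\dim B_2/(P_1\cdot P_1)\leq 1.
\end{equation}
Both conditions are open, so they can be checked separately.

For the first one we use Green's hyperplane restriction theorem~\cite{Gre}, \cite[Theorem~4.2.12]{BH}. In degree two it says that if $h_2=\binom{a}{2}+b$ with $0\leq b<a$, then the quotient by a general linear form has dimension at most $\binom{a-1}{2}+\max(b-1,0)$ in that degree. Starting from $h_2\leq 4$, one linear form gives a value at most $1$ and a second one gives $0$.

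The second condition says that the restriction of the forms in $B_2^\vee$ to $P_1$ has rank at least $h_2-1$. Two linearly independent functions remain independent on two suitable points, which settles case (3). In case (4), let $q\in B_2^\vee$ have rank at least three, so that $q$ is irreducible. Choose $q',q''\in B_2^\vee$ independent modulo $q$. They are independent as functions on the cone $\{q=0\}$, hence also on two general points $v,v'$ of this cone. Moreover, $q$ does not vanish identically on the span of $v$ and $v'$. So $q,q',q''$ are independent on this span, and~\eqref{eq:plane} is proved.

By~\eqref{eq:plane}, the map $P_1\oplus P_1\to B_2/(P_1\cdot P_1)$ sending $(a_1,a_2)$ to $a_1z_1+a_2z_2$ has kernel of dimension at least three. A three-dimensional space of $2\times 2$ matrices contains an invertible matrix. Hence there is an element
\[
g=a_0+a_1z_1+a_2z_2\in K,\qquad a_0\in P_2,
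\]
in which $a_1,a_2$ form a basis of $P_1$. For $j=1,2$ the polynomial $z_jg-a_1q_{1j}-a_2q_{2j}$ lies in $F\cap I=K$. Applying $\theta\in N$ to it, we see that $(b_{11},b_{12},b_{22})$ lies in the kernel of
\[
\mu=\begin{pmatrix}a_1&a_2&0\\0&a_1&a_2\end{pmatrix}\colon\ (B_{\geq2})^{\oplus3}\to(B_{\geq3})^{\oplus2}.
\]
Over $P$ the kernel of this matrix is generated by $(a_2^2,-a_1a_2,a_1^2)$. So the matrix maps $P_1^{\oplus3}$ injectively, hence bijectively, to $P_2^{\oplus2}$. Since $B_j=P_2B_{j-2}$ for $j\geq3$, the map $\mu$ is surjective. Therefore
\[
\dim N\leq 3\dim B_{\geq2}-2\dim B_{\geq3}=\ell-5+2h_2\leq\ell+3.
\]
The function $h$ begins with $1,4$ and then returns to zero, so $2\sigma\geq 1+9+4$. Now~\eqref{eq:excess} gives $\ex(B)\leq 5-\sigma<0$.
\end{proof}

\subsection{Ten general quadrics}
From now until the end of \S\ref{sec:proof} we take $n=6$. For $W\in G$ let
\[
R_W=\ker(V\otimes W\to S_3)
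\]
be the space of linear syzygies of $W$. By the rank of a syzygy we mean its rank as a tensor. Let $W^\perp\subseteq S_2^\vee$ be the annihilator of $W$. It is an $11$-dimensional space of quadratic forms on $V$. The equality $VW=S_3$ below is a case of a theorem of Hochster and Laksov~\cite{HL}. It also follows from the count that we need anyway.

\begin{lemma}\label{lem:general}
There is a nonempty open subset $G^\circ\subseteq G$ such that every $W\in G^\circ$ has the following properties.
\begin{enumerate}
\item[(a)] We have $VW=S_3$ and $\dim R_W=4$. Every nonzero element of $R_W$ has rank six.
\item[(b)] There is no hyperplane $W_0\subset W$ with $R_W\subseteq V\otimes W_0$.
\item[(c)] For every subspace $L\subseteq V$ of dimension $1$, $2$ or $3$, the dimension of $W\cap VL$ is at most $0$, $2$ or $5$, respectively.
\item[(d)] Every two-dimensional subspace of $W^\perp$ contains a form of rank at least three.
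\end{enumerate}
\end{lemma}

\begin{proof}
(a) We count the pairs $(W,[r])$ in which $r\in R_W$ has rank $\rho$. There are none for $\rho=1$. The tensor $r$ lies in $E\otimes S_2$ for a unique $\rho$-dimensional subspace $E\subseteq V$. The kernel of $E\otimes S_2\to S_3$ has dimension $21\rho-56+\binom{8-\rho}{3}$. Given $r$, the space $W$ must contain $\rho$ prescribed independent quadrics. So the pairs form a set of dimension at most
\[
\rho(6-\rho)+\Bigl(21\rho-57+\tbinom{8-\rho}{3}\Bigr)+11(10-\rho).
\]
For $\rho=2,3,4,5,6$ this equals $101,102,105,109,113$. As $\dim G=110$, a general $W$ has only syzygies of rank six, and $\dim\mathbb{P}(R_W)\leq 3$. On the other hand $\dim R_W\geq 60-56=4$. Hence $\dim R_W=4$ and $VW=S_3$.

(b) Suppose that $W$ satisfies (a) and that such a hyperplane exists. Choose a basis $w_1,\ldots,w_9$ of $W_0$. A basis of $R_W$ then gives a $4\times 9$ matrix $M$ of linear forms which annihilates the column vector $(w_1,\ldots,w_9)$.

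By (a), the entries of any nontrivial linear combination of the rows span $V$, so they have no common zero other than the origin. Thus $M$ has rank four at every point other than the origin, and its maximal minors generate an ideal of depth $6=9-4+1$. For a $p\times q$ matrix whose maximal minors generate an ideal of depth $q-p+1$, the Buchsbaum--Rim complex is exact~\cite[Theorem~A2.10]{Eis}. In particular, the kernel is generated by vectors whose entries are, up to sign, maximal minors or zero. So the kernel of $M\colon S^9\to S^4$ is generated by vectors of quartics. It cannot contain a nonzero vector of quadrics, which is a contradiction.

(c) If $\dim L=\rho$, then $VL$ has codimension $m=\binom{7-\rho}{2}$ in $S_2$. For fixed $L$, the condition $\dim(W\cap VL)\geq e$ has codimension $e(e+m-10)$ in $G$. For $(\rho,e)=(1,1),(2,3),(3,6)$ this is $6,9,12$. The spaces $L$ move in families of smaller dimension, namely $5,8,9$.

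(d) The forms of rank at most two make up a $10$-dimensional subvariety of $\mathbb{P}(S_2^\vee)=\mathbb{P}^{20}$. A general $\mathbb{P}^{10}$ meets it in a finite set.
\end{proof}

\subsection{Top degree forms}
Let $U\subseteq\Hilb_{18}(\Aff^6)$ be the open set of ideals $J$ for which $S_{\leq 2}\to S/J$ is surjective and $S_{\leq1}\to S/J$ is injective. For $[J]\in U$, the space $J\cap S_{\leq 2}$ has dimension $28-18=10$ and projects injectively to $S_2$. Its image defines a morphism
\[
\pi\colon U\to G.
\]
Both $U$ and $\pi$ are invariant under translations, and $\pi([I_W])=W$. In particular $\LL_H\subseteq U$ and $\pi(\LL_H)=G$, where $H=(1,6,11)$.

\begin{proposition}\label{prop:fibre}
Let $[Z]\in U\setminus\LL_H$ and suppose that $\pi([Z])\in G^\circ$. Then $\ex(\gr\OO_{Z,p})\leq 0$ for every $p\in Z$.
\end{proposition}

\begin{proof}
Translate $p$ to the origin. Let $J$ be the ideal of $Z$ and let $W=\pi([Z])$. As $J\subseteq\mm$, there is a linear map $\varphi\colon W\to V$ such that
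\[
\widetilde W:=J\cap S_{\leq 2}=\{w+\varphi(w)\mid w\in W\}.
\]
Since $VW=S_3$, every polynomial is congruent modulo $(\widetilde W)$ to one of degree at most two. So $(\widetilde W)$ has colength at most $18$, and therefore $J=(\widetilde W)$.

Put $L=\varphi(W)$, $\rho=\dim L$ and $W_0=\ker\varphi$. Let $B=\gr\OO_{Z,p}$, with Hilbert function $h$. Modulo $\mm^3$, the ideal $J$ is spanned by $\widetilde W$ and $VL$. Hence $B_1=V/L$ and $B_2=S_2/(W_0+VL)$, so that
\begin{equation}\label{eq:h}
h_1=6-\rho,\qquad h_2=\binom{7-\rho}{2}-(10-\rho)+\dim(W_0\cap VL).
\end{equation}
We go through the possible values of $\rho$.

If $\rho=0$, then $J=(W)=I_W$. This is excluded by the assumption $[Z]\notin\LL_H$.

Suppose that $\rho=1$. Let $z$ span $L$ and write $\varphi(w)=\lambda(w)z$. For a syzygy $r=\sum_i x_i\otimes w_i\in R_W$, the ideal $J$ contains
\[
\sum_i x_i\bigl(w_i+\varphi(w_i)\bigr)=z\sum_i\lambda(w_i)x_i.
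\]
This is a homogeneous quadric in $\widetilde W$, so it belongs to $W\cap VL$. By Lemma~\ref{lem:general}(c) it is zero. Thus $\lambda(w_i)=0$ for all $i$, that is, $r\in V\otimes W_0$. As $r$ was arbitrary, this contradicts Lemma~\ref{lem:general}(b).

Suppose that $\rho=2$. By~\eqref{eq:h} and Lemma~\ref{lem:general}(c), we have $h_1=4$ and $h_2=2+\dim(W_0\cap VL)\leq 4$. If $h_2\leq 3$, apply Proposition~\ref{prop:small}(3). If $h_2=4$, then $\dim(W\cap VL)=2$, so $(W+VL)^\perp$ has dimension $21-(10+11-2)=2$. This space lies both in $W^\perp$ and in $(W_0+VL)^\perp=B_2^\vee$. By Lemma~\ref{lem:general}(d) it contains a form of rank at least three, so Proposition~\ref{prop:small}(4) applies.

If $\rho=3$, then $h_1=3$ and $h_2\leq 6-7+5=4$, so Proposition~\ref{prop:small}(2) applies. Finally, if $\rho\geq 4$, then $h_1\leq 2$ and Proposition~\ref{prop:small}(1) applies.
\end{proof}

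\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Let $\mathcal{Z}$ be an irreducible component of $\Hilb_{18}(\Aff^6)$ containing $\LL_H$, and suppose that $\mathcal{Z}\neq\LL_H$. The set $\mathcal{Z}\cap\pi^{-1}(G^\circ)$ is open in $\mathcal{Z}$, and it is nonempty because it meets $\LL_H$. As $\LL_H$ is closed, a general point of $\mathcal{Z}$ satisfies the assumptions of Proposition~\ref{prop:fibre}. Lemma~\ref{lem:strata} now gives
\[
\dim\mathcal{Z}\leq 6\cdot 18=108<116=\dim\LL_H,
\]
which is absurd. Hence $\LL_H$ is an irreducible component.

Let $\Omega$ be the open subscheme of $\Hilb_{18}(\Aff^6)$ obtained by removing all other components. It is irreducible of dimension $116$, and by Lemma~\ref{lem:tangent} it has no smooth points. A nonempty reduced scheme of finite type over $\kk$ has smooth points, so no point of $\Omega$ is reduced. The nonreduced locus is closed, so it contains $\LL_H$.

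It remains to pass to $\Hilb_d(X)$, where $m=\dim X\geq 6$ and $d\geq 18$. It suffices to find a nonempty open subset without reduced points. We use three standard smooth morphisms, and the fact that a point is reduced if and only if its image under a smooth morphism is reduced.

First, the subschemes of $\Aff^m$ which are embedded in $\Aff^6$ by the projection form an open subset of $\Hilb_{18}(\Aff^m)$. It is the total space of a vector bundle over $\Hilb_{18}(\Aff^6)$, with fibre $\OO_Z^{\oplus(m-6)}$ over $[Z]$. The preimage $\Omega'$ of $\Omega$ has no reduced points. It is invariant under translations and consists of subschemes supported at one point.

Second, choose an \'etale map from a nonempty open subset of $X$ to $\Aff^m$. The subschemes of this open subset which are embedded in $\Aff^m$ by the map form an open subset of $\Hilb_{18}(X)$, which is \'etale over $\Hilb_{18}(\Aff^m)$. The preimage $\Omega''$ of $\Omega'$ is nonempty and has no reduced points.

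Third, taking disjoint unions gives an \'etale morphism from a dense open subset of $\Omega''\times X^{d-18}$ to $\Hilb_d(X)$. Its image is the required open subset.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}
We split off one point along a line, in the spirit of the ray families of~\cite{CJN}.

\begin{proof}
The locus $\LL_H$ consists of the translates of the ideals $I=(W)+\mm^{\delta+1}$, where $W\subseteq S_\delta$ has codimension $s$. It is enough to treat a general $W$.

Let $p=(1,0,\ldots,0)$. The pairs $([u],W)$ with $u\in S_{\delta-1}$ and $x_2u,\ldots,x_nu\in W$ form a Grassmann bundle over $\mathbb{P}(S_{\delta-1})$, so they form an irreducible variety. Every $W$ occurs in such a pair, since it imposes at most $(n-1)s<\dim S_{\delta-1}$ linear conditions on $u$. The conditions $u(p)\neq0$ and $x_1u\notin W$ are open and nonempty on this variety. Hence for a general $W$ there is such a form $u$ with $u(p)=1$ and $x_1u\notin W$.

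Let $I'=I+(u)$. Each $g\in I'$ can be written as $g=c(g)u+g_\delta+g_{\delta+1}+\cdots$, where $c(g)\in\kk$, the $g_j$ are forms of degree $j$, and $g_\delta\in\nu(g)x_1u+W$ for a unique $\nu(g)\in\kk$. For $t\in\kk$ define two functionals on $I'$ by
\[
\lambda_t(g)=c(g)+t\bigl(g_\delta(p)-\nu(g)\bigr),\qquad
\mu_t(g)=\nu(g)+\sum_{i\geq1}t^ig_{\delta+i}(p).
\]
On the pair $u,x_1u$ their values form the identity matrix. So the subspaces $J_t=\ker\lambda_t\cap\ker\mu_t$ form a flat family, and $J_0=I$.

The functional $\lambda_t$ vanishes on $Vu+\mm^{\delta+1}\supseteq\mm I'$, so its kernel is an ideal. Moreover,
\[
g(tp)=t^{\delta-1}\lambda_t(g)+t^\delta\mu_t(g).
\]
Thus for $t\neq 0$ the space $J_t$ is the intersection of $\ker\lambda_t$ with the ideal of the point $tp$. It is therefore an ideal, and its zero set consists of the origin and $tp$.
\end{proof}

\end{document}
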